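# A short proof of the minimax rates for the $\ell_2$-norm of a sparse vector under correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sparse vector is observed in Gaussian noise whose correlations are unknown, apart from a bound on the Frobenius norm of the covariance matrix. Wang, Yang and Tsybakov found the minimax rates of estimating its $\ell_2$-norm, for known and for unknown noise level. We give a short self-contained proof. One statistic, the centered sum of the largest squared observations, attains the rate in every regime. It does so in mean square, including the sparse regime with unknown noise level, where the optimal bound was known in general only in probability. The lower bounds are proved directly, without using the results for independent noise.

**MSC:** 62G05, 62C20. **Keywords:** correlated noise, minimax estimation, order statistics, sparsity, unknown variance.

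## 1. Introduction

We observe
$$Y=\theta+\sigma\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\Sigma),$$
where $\theta\in\mathbb R^d$ has at most $s$ non-zero components and $\sigma>0$. The diagonal entries $\sigma_i^2$ of $\Sigma$ are given, and the other entries are unknown. The target is $\|\theta\|_2$.

Let $\Theta(s,d,\rho)$ be the set of pairs $(\theta,\Sigma)$ such that $\|\theta\|_0\le s$, $\|\Sigma\|_F\le\rho$ and all $\sigma_i=1$. A correlation matrix has Frobenius norm in $[\sqrt d,d]$, so we take $\rho$ in this interval whenever this class is used. Define
$$\phi(s,\rho^2)=\begin{cases}s\log(1+\rho^2/s^2),&s\le\rho,\\ \rho,&s>\rho,\end{cases}\qquad 
\phi^*(s,\rho^2)=\begin{cases}s\log(1+\rho^2/s^2),&s\le\rho,\\ \dfrac{s}{1\vee\log(s/\rho)},&s>\rho.\end{cases}$$
We abbreviate these rates to $\phi$ and $\phi^*$. The following is the main result of Wang, Yang and Tsybakov [14, Theorems 3 and 8], with part (b) strengthened to mean square risk in both regimes.

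**Main theorem.** *(a) If $\sigma$ is known and $1\le s\le d$, then*
$$\inf_{\hat T}\sup_{\Theta(s,d,\rho)}\mathbf E(\hat T-\|\theta\|_2)^2\asymp\sigma^2\phi .$$
*(b) If $\sigma$ is unknown and $1\le s\le d/8$, then*
$$\inf_{\hat T}\sup_{\Theta(s,d,\rho)}\sup_{\sigma>0}\sigma^{-2}\,\mathbf E(\hat T-\|\theta\|_2)^2\asymp\phi^* .$$

For $\Sigma=I$, part (a) is due to Collier, Comminges and Tsybakov [6], following the work of Baraud [2] on testing. Part (b) for $\Sigma=I$ is due to Comminges, Collier, Ndaoud and Tsybakov [7]. Both [7] and [14] require $s/d$ to be below a small constant when $\sigma$ is unknown.

To our knowledge, [14] contains the only proof for general $\Sigma$. Its upper bounds use hard thresholding. When $\sigma$ is unknown, the threshold is estimated from the observations to which it is applied. The analysis needs four separate covariance computations, three estimators of $\sigma$ and, for the bound in expectation, a leave-one-out argument. The lower bounds rely on [6] and on a modification of a proof in [7].

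The present proof differs in three ways.

1. We sum a fixed number of the largest $Y_i^2$. This needs no estimated threshold. The variance enters only through a linear centering term, so its estimator may depend on the data in any way.
2. The sum is an integral of truncated exceedance counts. One covariance inequality then suffices for all the upper bounds, and one estimator of $\sigma^2$ serves both regimes.
3. The least favorable priors are explicit. For unknown $\sigma$, their weights come from Lagrange interpolation at Chebyshev nodes.

Several ingredients are borrowed. Sums of the largest squares were studied asymptotically as test statistics by Kim and Akritas [10] and by Ma, Feng and Wang [13]. The covariance inequality is a classical consequence of Mehler's formula; see [1, 8]. Estimating $\sigma$ from the empirical characteristic function follows [9, 7, 14]. From [14] we take the dyadic pilot, the block covariance matrices and the elementary inequality (9). Moment matching combined with a Hermite expansion goes back to [11, 3]; see [4] for sparse vectors. Chebyshev polynomials, and the reweighting that puts an atom at zero, are used by Wu and Yang [15]. Interpolation is used to conceal a change of variance, in a different mixture problem, in [12].

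One statement in [14] needs a correction. Its lower bounds are claimed for every non-zero monotone loss, and in that generality a constant must be inserted in the argument of the loss. See Remark 1.

Sections 2 and 4 treat known and unknown $\sigma$, and Section 3 constructs the variance estimator. Section 5 concerns testing, and Section 6 contains the proofs. The appendix, which the main theorem does not use, recovers the bounds for the particular estimators of [14].

**Notation.** The relations $\lesssim$ and $\asymp$ hide absolute constants. The support of $\theta$ is $\mathcal S$, and $Y_{\mathcal S}$, $\Sigma_{\mathcal S,\mathcal S}$ denote restrictions to it. We write $\|X\|_{L^2}=(\mathbf EX^2)^{1/2}$. With $Z\sim\mathcal N(0,1)$, set
$$G(t)=\mathbf P(Z^2>t),\qquad \alpha(u)=\mathbf E[Z^2\mathbf 1\{Z^2>u\}]=\int_0^\infty G(t\vee u)\,dt .$$
The density of $Z^2$ is $e^{-t/2}$ times a decreasing function. Hence $G(u+t)\le e^{-t/2}G(u)$ for $u,t\ge0$, and so
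$$G(t)\le e^{-t/2},\qquad \alpha(u)\le(u+2)G(u).\tag{1}$$

## 2. Estimating the norm when $\sigma$ is known

The upper bounds hold under the following condition, which allows unequal variances and singular $\Sigma$.

**Assumption 1.** We have $\max_i\sigma_i^2\le1$ and $\|\Sigma\|_F\le\rho$ for a known $\rho>0$.

Set $D=\sum_i\sigma_i^2$, $\tau=4\log(1\vee(\rho/s))$ and $k=s+DG(\tau)$. Let
$$M=\max\Big\{\sum_i\omega_iY_i^2:\ \omega\in[0,1]^d,\ \sum_i\omega_i\sigma_i^2\le k\Big\}.$$
If all $\sigma_i=1$, this is the sum of the $k\wedge d$ largest $Y_i^2$, the last one counted fractionally. If $s\ge\rho$, it equals $\|Y\|_2^2$. For $v\ge0$ define
$$\hat Q(v)=M-vD\alpha(\tau),\qquad \hat N(v)=|\hat Q(v)|^{1/2}.$$

**Theorem 1.** *Let Assumption 1 hold and let $\|\theta\|_0\le s$. Then*
$$\mathbf E\big(\hat Q(\sigma^2)-\|\theta\|_2^2\big)^2\lesssim\sigma^2\theta^\top\Sigma\theta+\sigma^4\phi^2 .\tag{2}$$
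*Moreover, every statistic $\hat v\ge0$ satisfies*
$$\mathbf E\big(\hat N(\hat v)-\|\theta\|_2\big)^2\lesssim\sigma^2\phi+d\,\alpha(\tau)\,\mathbf E|\hat v-\sigma^2| .\tag{3}$$

Note that $\theta^\top\Sigma\theta\le\|\theta\|_2^2\lambda_{\max}(\Sigma_{\mathcal S,\mathcal S})$ and $\lambda_{\max}(\Sigma_{\mathcal S,\mathcal S})\le\lambda_{\max}(\Sigma)\wedge s$. Thus the choices $\rho=\|\Sigma\|_F$ and $\hat v=\sigma^2$ give all three rates of [14, Theorem 1].

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all $1\le s\le d$ and $\sigma>0$,*
$$\inf_{\hat T}\sup_{\Theta(s,d,\rho)}\mathbf P\big(|\hat T-\|\theta\|_2|\ge c\sigma\sqrt\phi\big)\ge\frac13 .$$

Theorems 1 and 2 prove part (a) of the main theorem.

**Remark 1.** Let $w\ge0$ be non-decreasing. By Theorem 2, the minimax risk for the loss $w\big(|\hat T-\|\theta\|_2|/(\sigma\sqrt\phi)\big)$ is at least $w(c)/3$. This is the conclusion of [14, Theorem 2] whenever $w(c)>0$, in particular for all power losses. For any other $w\not\equiv0$, it holds once the argument of $w$ is multiplied by a constant depending on $w$, which is the formulation in [7].

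That constant cannot be omitted. Take $s=1$, $\rho=\sqrt d$, $\hat T=\max_i|Y_i|$ and $w(u)=\mathbf 1\{u\ge2\}$. Then $|\hat T-\|\theta\|_2|\le\sigma\max_i|\varepsilon_i|$, so the risk is at most $dG(4\log(1+d))\le1/d$. Since $\hat T$ does not use $\sigma$, the example also applies to [14, Theorem 8].

## 3. Estimating the noise variance

In this section all $\sigma_i=1$. The case of general $\sigma_i>0$ reduces to this one on dividing $Y_i$ by $\sigma_i$. Set
$$L=1+\log\frac{s\vee\rho}{\rho},\qquad \psi(\rho)=\frac{s\vee\rho}{L},\qquad \hat\varphi(u)=\frac1d\sum_{i=1}^d\cos(uY_i).$$
The function $x/(1+\log x)$ increases on $[1,\infty)$. Therefore $\psi(\rho)/\rho$ is at least $1$ and is non-increasing in $\rho$. For $t>0$ let
$$\hat\sigma^2(t)=-\frac{2t}{L}\log\Big(\hat\varphi\big(\sqrt{L/t}\big)\vee\tfrac12e^{-L/2}\Big).$$
Let $\hat t$ be the smallest $t\in\{2^\ell:\ell\in\mathbb Z\}$ such that at most $d/4$ of the $Y_i^2$ exceed $t$. It exists almost surely. Our estimator is $\hat\sigma^2=\hat\sigma^2(\hat t)$.

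**Theorem 3.** *If all $\sigma_i=1$, $\|\Sigma\|_F\le\rho$ and $\|\theta\|_0\le s\le d/8$, then*
$$\mathbf E|\hat\sigma^2-\sigma^2|\lesssim\sigma^2\psi(\rho)/d .$$

This gives the rates of both Theorems 4 and 5 in [14].

## 4. Estimating the norm when $\sigma$ is unknown

Let $c_*=\min_i\sigma_i^2$. If $c_*>0$, we compute $\hat\sigma^2$ from the observations $Y_i/\sigma_i$, with $\rho/c_*$ in place of $\rho$. On $\Theta(s,d,\rho)$ we have $c_*=1$.

**Theorem 4.** *Let Assumption 1 hold, $c_*>0$ and $\|\theta\|_0\le s\le d/8$. Then, for all $\sigma>0$,*
$$\mathbf E\big(\hat N(\hat\sigma^2)-\|\theta\|_2\big)^2\lesssim\sigma^2\phi^*/c_* .$$

By Markov's inequality, this one estimator attains the bounds in probability of [14, Theorems 6–8] at every confidence level. For $s\le\rho$, the bound in expectation in [14, Theorem 6(iii)] involves $\lambda_{\max}(\Sigma^{-1})$ and an extra additive term. Neither appears here.

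**Theorem 5.** *There is an absolute constant $c>0$ such that, for all $1\le s\le d$,*
$$\inf_{\hat T}\sup_{\Theta(s,d,\rho)}\sup_{\sigma>0}\mathbf P\big(|\hat T-\|\theta\|_2|\ge c\sigma\sqrt{\phi^*}\big)\ge\frac13 .$$

Theorems 4 and 5 prove part (b) of the main theorem. General losses are handled as in Remark 1.

## 5. Minimax signal detection

Let $\sigma$ be known, and consider testing $\theta=0$ against $\|\theta\|_2\ge r$ within $\Theta(s,d,\rho)$. The risk of a test is the sum of its two maximal error probabilities. Let $r^*_\eta$ be the infimum of those $r$ for which some test has risk at most $\eta$. The next statement contains [14, Corollary 1].

**Corollary 1.** *For every $\eta\in(0,1)$, the ratio $r_\eta^*/(\sigma\sqrt\phi)$ lies between two positive constants depending only on $\eta$.*

## 6. Proofs

In the upper bounds we divide $Y$ by $\sigma$ and assume $\sigma=1$. The only effect on the estimators is that the dyadic grid becomes another geometric grid of ratio $2$.

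### 6.1. Preliminaries on Gaussian variables

Define the Hermite polynomials by $e^{tx-t^2/2}=\sum_lH_l(x)t^l/l!$. We use two classical facts. The functions $H_l/\sqrt{l!}$ form an orthonormal basis for the standard Gaussian measure. Also, jointly Gaussian standard variables $\zeta,\zeta'$ with correlation $\nu$ satisfy $\mathbf E[H_l(\zeta)H_j(\zeta')]=l!\,\nu^l\mathbf 1\{l=j\}$.

**Lemma 1.** *For such $\zeta,\zeta'$ and square integrable $f,g$,*
$$|\mathbf{Cov}(f(\zeta),g(\zeta'))|\le|\nu|\,\|f(Z)\|_{L^2}\|g(Z)\|_{L^2}.$$
*If $f$ or $g$ is even, then $|\nu|$ can be replaced by $\nu^2$.*

*Proof.* The covariance equals $\sum_{l\ge1}f_lg_l\nu^l$, where $f_l,g_l$ are the coefficients in the above basis. If one function is even, the term $l=1$ vanishes. Apply the Cauchy–Schwarz inequality. ∎

Write $\varepsilon_i=\sigma_iZ_i$ with jointly Gaussian standard $Z_i$. For even $f$ and any index set $I$, Lemma 1 gives
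$$\mathbf{Var}\sum_{i\in I}\sigma_i^2f(Z_i)\le\|\Sigma_{I,I}\|_F^2\,\mathbf Ef(Z)^2 .\tag{4}$$
We apply this mainly to exceedance counts. Let
$$K(t)=\sum_{i\notin\mathcal S}\sigma_i^2\mathbf 1\{Z_i^2>t\},\qquad n=\sum_{i\notin\mathcal S}\sigma_i^2,\qquad\Delta(t)=|K(t)-nG(t)| .$$
By (1) and (4),
$$\|\Delta(t)\|_{L^2}\le\rho e^{-t/4}.\tag{5}$$

For the lower bounds we use the *block model* of [14]. Partition the coordinates into blocks of sizes $b_l\le\rho^2/d$. Put $\Sigma_{ij}=1$ if $i,j$ share a block, and $\Sigma_{ij}=0$ otherwise. Then $\|\Sigma\|_F^2=\sum_lb_l^2\le\rho^2$. If $\theta$ is constant on blocks, observing $Y$ amounts to observing one independent normal variable of variance $\sigma^2$ per block.

We also use the standard inequality, valid for every test $\Psi$,
$$P_0(\Psi=1)+P_1(\Psi=0)\ge1-\tfrac12\sqrt{\chi^2(P_1,P_0)},\tag{6}$$
and the fact that $1+\chi^2$ is multiplicative over product measures.

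### 6.2. Proofs for Section 2

#### Proof of Theorem 1

We first show that
$$\int_0^\infty\big[K(t)\wedge(k-s)\big]\,dt\ \le\ M-\|Y_{\mathcal S}\|_2^2\ \le\ \int_0^\infty\big[K(t)\wedge k\big]\,dt .\tag{7}$$
For any admissible $\omega$,
$$\sum_{i\notin\mathcal S}\omega_iY_i^2=\int_0^\infty\sum_{i\notin\mathcal S}\omega_i\sigma_i^2\mathbf 1\{Z_i^2>t\}\,dt .$$
The integrand is at most $K(t)\wedge k$, which gives the upper bound. For the lower bound, take $\omega_i=1$ on $\mathcal S$, using at most $s$ of the budget $k$. Spend up to $k-s$ on the other coordinates, in decreasing order of $Z_i^2$. The integrand then equals $K(t)\wedge(k-s)$.

Since $D-s\le n\le D$, we have $nG(\tau)\le k-s$ and $k\le nG(\tau)+2s$. As $K$ is non-increasing, the left integrand in (7) is at least $nG(t\vee\tau)-\Delta(t\vee\tau)$. The right integrand is at most $nG(\tau)+2s$ for $t\le\tau$, and at most $nG(t)+\Delta(t)$ for $t>\tau$. Integrating,
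$$\big|M-\|Y_{\mathcal S}\|_2^2-n\alpha(\tau)\big|\le2s\tau+\int_0^\infty\Delta(t\vee\tau)\,dt .$$
By (5) and Minkowski's inequality, the last integral has $L^2$-norm at most $(\tau+4)\rho e^{-\tau/4}=(\tau+4)(s\wedge\rho)$.

Expanding $\|Y_{\mathcal S}\|_2^2$ gives
$$\hat Q(1)=\|\theta\|_2^2+2\theta^\top\varepsilon+U,\tag{8}$$
where
$$U=\big[M-\|Y_{\mathcal S}\|_2^2-n\alpha(\tau)\big]+\sum_{i\in\mathcal S}\sigma_i^2(Z_i^2-1)+(D-n)(1-\alpha(\tau)).$$
We have $\|\Sigma_{\mathcal S,\mathcal S}\|_F\le s\wedge\rho$. By (4), the second term has $L^2$-norm at most $\sqrt2(s\wedge\rho)$. The third lies in $[0,s\tau]$, because $1-\alpha(\tau)=\mathbf E[Z^2\mathbf 1\{Z^2\le\tau\}]$. Since $\tau=0$ for $s\ge\rho$, we conclude that
$$\|U\|_{L^2}\le(4\tau+6)(s\wedge\rho)\lesssim\phi .$$
This proves (2).

Next, for $a>0$ and real $x,y$,
$$\Big|\sqrt{|a^2+x+y|}-a\Big|\le\Big|\sqrt{|a^2+x|}-a\Big|+\sqrt{|y|}\le\frac{|x|}a+\sqrt{|y|}.\tag{9}$$
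Apply this with $a=\|\theta\|_2$, $x=2\theta^\top\varepsilon$ and $y=U+(1-\hat v)D\alpha(\tau)$. If $\theta=0$, the term $|x|/a$ is absent. Since $\mathbf Ex^2/a^2\le4\|\Sigma_{\mathcal S,\mathcal S}\|_F\lesssim\phi$, squaring and taking expectations gives (3). ∎

#### Proof of Theorem 2

**Lemma 2.** *Let $0<\gamma\le1$. There are a block model and a prior on $s$-sparse vectors with $\|\theta\|_2^2\ge\gamma\sigma^2\phi/12$ such that*
$$\chi^2(P_1,P_0)\le e^{4\gamma}-1 .$$
*Here $P_1$ is the law of $Y$ under the prior, and $P_0$ is its law at $\theta=0$.*

*Proof.* Suppose first that $s\le\rho$. Let
$$b=s\wedge\lfloor\rho^2/d\rfloor,\quad q=\lfloor s/b\rfloor,\quad p=\lfloor d/s\rfloor,\quad y=\gamma\log(1+\rho/s).$$
Since $qpb\le d$, we can form $q$ groups, each made of $p$ blocks of size $b$. The remaining coordinates are singleton blocks. Independently in each group, choose one block uniformly and put $\theta_i=\sigma\sqrt y$ on it. All other components are zero. Then $\|\theta\|_0=qb\in[s/2,s]$ and $\|\theta\|_2^2\ge\sigma^2sy/2\ge\gamma\sigma^2\phi/4$.

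Under $P_0$, the likelihood ratio of one group is the average of $p$ independent copies of $e^{\sqrt yZ-y/2}$. Its variance is $(e^y-1)/p$. By concavity, $e^y-1\le\gamma\rho/s$. Since $s\le\rho\le d$, we have $bd\ge s\rho/2$, and hence $q/p\le2s^2/(bd)\le4s/\rho$. Therefore
$$1+\chi^2(P_1,P_0)=\Big(1+\frac{e^y-1}p\Big)^q\le e^{4\gamma}.$$
If $s>\rho$, use this construction with $\lfloor\rho\rfloor$ in place of $s$, and note that $\phi(\lfloor\rho\rfloor,\rho^2)\ge\rho/3$. ∎

Take $\gamma=1/16$ and $c=\frac12\sqrt{\gamma/12}$. By (6), the two error probabilities of the test $\mathbf 1\{\hat T\ge c\sigma\sqrt\phi\}$ add up to at least $2/3$. Either error implies $|\hat T-\|\theta\|_2|\ge c\sigma\sqrt\phi$. This proves Theorem 2. ∎

### 6.3. Proof for Section 3

#### Proof of Theorem 3

For $i\notin\mathcal S$, the variable $\cos(uY_i)$ is an even function of $Z_i$. Lemma 1 and the Cauchy–Schwarz inequality give, for every $u$,
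$$d^2\,\mathbf{Var}\,\hat\varphi(u)\le\sum_{i,j}\Sigma_{ij}^2+\sum_{i,j\in\mathcal S}|\Sigma_{ij}|\le2\rho(s\vee\rho).\tag{10}$$
Also,
$$\mathbf E\hat\varphi(u)=A_ue^{-u^2/2},\qquad A_u=\frac1d\sum_i\cos(u\theta_i)\in[1-2s/d,\,1].\tag{11}$$

Fix $t\ge1$ and let $u=\sqrt{L/t}$. Then $\mathbf E\hat\varphi(u)\ge\frac12e^{-L/2}$. The map $x\mapsto\log(x\vee\frac12e^{-L/2})$ is Lipschitz with constant $2e^{L/2}$, so
$$|\hat\sigma^2(t)-1|\le\frac{2t}L\Big(|\log A_u|+2e^{L/2}|\hat\varphi(u)-\mathbf E\hat\varphi(u)|\Big).$$
Here $|\log A_u|\le4s/d$ and $e^L=e(s\vee\rho)/\rho$. With (10), this yields
$$\|\hat\sigma^2(t)-1\|_{L^2}\lesssim t\,\psi(\rho)/d\qquad(t\ge1).\tag{12}$$

We turn to the pilot. If $\hat t=t$, then $K(t/2)>d/4-s\ge d/8$. Hence $\mathbf P(\hat t=t)\le8e^{-t/4}$ by Markov's inequality and (1).

If $\hat t<1$, then $K(1)\le d/4$, whereas $nG(1)\ge\frac78\cdot0.317\,d>d/4+d/40$. By (5), this event has probability at most $40\rho/d$. On it we have $|\hat\sigma^2-1|\le2$, since $0\le\hat\sigma^2(t)\le3t$ for all $t$.

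Summing over the grid points $t\ge1$, and using the Cauchy–Schwarz inequality with (12), we get
$$\mathbf E|\hat\sigma^2-1|\le\frac{80\rho}d+\sum_{t\ge1}\|\hat\sigma^2(t)-1\|_{L^2}\,\mathbf P(\hat t=t)^{1/2}\lesssim\frac{\psi(\rho)}d\Big(1+\sum_{t\ge1}te^{-t/8}\Big)\lesssim\frac{\psi(\rho)}d .\qquad∎$$

### 6.4. Proofs for Section 4

#### Proof of Theorem 4

The correlation matrix has Frobenius norm at most $\rho/c_*$, and $\psi(\rho/c_*)\le\psi(\rho)/c_*$. By (3) and Theorem 3, it suffices to check that $\phi+\alpha(\tau)\psi(\rho)\lesssim\phi^*$.

If $s>\rho$, then $\alpha(\tau)=1$ and $\phi=\rho\le\psi(\rho)\le\phi^*$. If $s\le\rho$, then $\phi=\phi^*$ and $\psi(\rho)=\rho$, and (1) gives $\alpha(\tau)\rho\le(\tau+2)s\lesssim\phi^*$. ∎

#### Proof of Theorem 5

The next lemma hides a decrease of the noise variance inside a sparse signal. Let $B=\mathbf E\big[Z^2e^{2\sqrt{1+Z^2}}\big]$, a finite absolute constant greater than $1$.

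**Lemma 3.** *Let $m\ge1$ be an integer, $0<h\le1/2$ and $\delta=h/(8Bm)$. There are random variables $\xi_0,\xi_1$, independent of $Z$, with the following properties.*

1. *For $j=0,1$, we have $\mathbf P(\xi_j\ne0)\le h$ and $\mathbf E\xi_j^4\lesssim m^2$.*
2. *$\mathbf E\xi_0^2\le B\delta$ and $\mathbf E\xi_1^2=\mathbf E\xi_0^2+\delta$.*
3. *The densities $f_0$ of $\xi_0+Z$ and $f_1$ of $\xi_1+\sqrt{1-\delta}\,Z$ satisfy $\chi^2(f_1,f_0)\le2h^2e^{-2m}$.*

*Proof.* Put $a=1/(8m)$, so that $\delta=ah/B\le a$. Let $\ell_0,\dots,\ell_m$ be the Lagrange basis polynomials for the increasing nodes
$$y_i=a+am^2\sin^2\frac{i\pi}{2m}\in[a,m/4],\qquad i=0,\dots,m.$$
Let $T_m$ be the Chebyshev polynomial of degree $m$. The polynomial $T_m\big(1+2(a-y)/(am^2)\big)$ equals $(-1)^i$ at $y=y_i$. For $y\le0$, the sign of $\ell_i(y)$ is also $(-1)^i$. Hence
$$\sum_i|\ell_i(y)|=T_m\Big(1+\frac{2(a-y)}{am^2}\Big)\le e^{2\sqrt{1+|y|/a}}\qquad(y\le0),\tag{13}$$
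where we used $T_m(1+2x)=\cosh(2m\operatorname{arsinh}\sqrt x)\le e^{2m\sqrt x}$ for $x\ge0$.

Set $X=-\delta Z^2$ and $\mu_i=\mathbf E[X\ell_i(X)]/y_i$. Interpolation of $y^{l-1}$, the bound (13) and the inequality $y_i\ge a$ give, respectively,
$$\sum_i\mu_iy_i^l=\mathbf EX^l\quad(1\le l\le m),\qquad\sum_i|\mu_i|y_i\le B\delta,\qquad\sum_i|\mu_i|\le h .\tag{14}$$

Let $\mu_i^\pm$ be the positive and negative parts of $\mu_i$, and put $A=1+\sum_i\mu_i^-$. With a uniform random sign and an independent $Z'\sim\mathcal N(0,1)$, define
$$\xi_0=\pm\sqrt{y_i}\ \text{ with probability }\mu_i^+/A,\qquad \xi_1=\pm\sqrt{y_i}+\sqrt\delta Z'\ \text{ with probability }\mu_i^-/A .$$
Both variables equal $0$ with the remaining probability. Property 1 and the bound on $\mathbf E\xi_0^2$ follow from (14) and $y_i\le m/4$. The case $l=1$ of (14) completes property 2:
$$A(\mathbf E\xi_1^2-\mathbf E\xi_0^2)=(A-1)\delta-\sum_i\mu_iy_i=A\delta .$$

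Let $g$, $g_*$ and $g_i$ be the densities of $Z$, $\sqrt{1-\delta}\,Z$ and $Z\pm\sqrt{y_i}$. By construction, $f_0\ge g/2$ and
$$A(f_1-f_0)=g_*-g-\sum_i\mu_i(g_i-g).$$
Thus $(f_1-f_0)/g$ is even, centered and square integrable with respect to $g$. The generating function of the Hermite polynomials gives $\int H_{2l}\,g_*=\mathbf EX^l$ and $\int H_{2l}\,g_i=y_i^l$. By Parseval's identity and (14),
$$\chi^2(f_1,f_0)\le2\int\frac{(f_1-f_0)^2}g\le2\sum_{l>m}\frac{\big(\mathbf EX^l-\sum_i\mu_iy_i^l\big)^2}{(2l)!}.$$
For $l>m$ we have $|\mathbf EX^l|=\delta^l(2l-1)!!\le\delta^l\sqrt{(2l)!}$ and $|\sum_i\mu_iy_i^l|\le h(l/4)^l$. Each is at most $he^{-l}\sqrt{(2l)!}$, because $\delta\le h/8$, $\sqrt{(2l)!}\ge(2l/e)^l$ and $e^2<8$. Therefore $\chi^2(f_1,f_0)\le8h^2\sum_{l>m}e^{-2l}\le2h^2e^{-2m}$. ∎

We now prove the theorem. Let $C_0>1$ be a large absolute constant. If $s\le C_0\rho$, then $\phi^*\le C_0\phi$ and Theorem 2 applies. Otherwise, use Lemma 3 with
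$$m=\lceil\log(s/\rho)\rceil,\qquad h=\frac s{20d},\qquad\text{so that}\qquad d\delta\asymp\frac sm\asymp\phi^* .$$
Take a block model with $p=\lceil d/\lfloor\rho^2/d\rfloor\rceil\le4d^2/\rho^2$ blocks. Under hypothesis $j\in\{0,1\}$, let $\sigma^2=1-j\delta$, and let the values of $\theta$ on the blocks be independent copies of $\xi_j$. The two laws of $Y$ satisfy
$$\chi^2(P_1,P_0)\le\exp(2ph^2e^{-2m})-1\le e^{1/50}-1 .$$
By (6), the error probabilities of any test add up to at least $9/10$.

Under hypothesis $j$ we have $\mathbf E\|\theta\|_0\le s/20$. The variable $\|\theta\|_2^2$ has mean $d\,\mathbf E\xi_j^2$ and variance at most $\sum_lb_l^2\,\mathbf E\xi_j^4\lesssim\rho^2m^2$. The ratio of this variance to $(d\delta)^2$ is $O(m^4\rho^2/s^2)$, which tends to $0$ as $s/\rho\to\infty$. For $C_0$ large enough, the inequalities of Markov and Chebyshev show that, with probability at least $9/10$,
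$$\|\theta\|_0\le s\qquad\text{and}\qquad\big|\|\theta\|_2^2-d\,\mathbf E\xi_j^2\big|\le d\delta/3 .$$
On this event, $\|\theta\|_2\le r_0$ if $j=0$ and $\|\theta\|_2\ge r_1$ if $j=1$, where
$$r_0^2=d\,\mathbf E\xi_0^2+d\delta/3,\qquad r_1^2=r_0^2+d\delta/3\le(B+1)d\delta .$$
In particular, $r_1-r_0\ge d\delta/(6r_1)\gtrsim\sqrt{\phi^*}$.

Let $p_*$ be the supremum of $\mathbf P\big(|\hat T-\|\theta\|_2|\ge(r_1-r_0)/2\big)$ over $\Theta(s,d,\rho)$ and $\sigma\le1$. Under each hypothesis, the test $\mathbf 1\{\hat T>(r_0+r_1)/2\}$ errs with probability at most $p_*+1/10$. Hence $2p_*+1/5\ge9/10$, and $p_*>1/3$. ∎

### 6.5. Proof of Corollary 1

By (3) and Markov's inequality, the test $\mathbf 1\{\hat N(\sigma^2)\ge r/2\}$ has risk $O(\sigma^2\phi/r^2)$. This gives the upper bound. For the lower bound, apply Lemma 2 and (6) with $\gamma$ so small that $1-\frac12\sqrt{e^{4\gamma}-1}>\eta$. ∎

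## Appendix. The thresholding estimators of [14]

The upper bounds in Theorems 1, 3 and 8 of [14] are stated for particular estimators. We derive those statements here, following the outline of [14] with the tools of Section 6. As before, $\sigma=1$.

For $s\le\rho$, put $\tau_0=9\log(1+\rho^2/s^2)$, so that $s\tau_0=9\phi$. The Cauchy–Schwarz inequality and (1) give
$$\rho\,\|Z^2\mathbf 1\{Z^2>u\}\|_{L^2}\lesssim\rho e^{-\tau_0/8}\le s\qquad(u\ge\tau_0).\tag{15}$$

**Known $\sigma$.** Let Assumption 1 hold. For $s>\rho$, the estimator of [14] coincides with ours. For $s\le\rho$, it is $|\tilde Q|^{1/2}$, where
$$\tilde Q=\sum_i(Y_i^2-\sigma_i^2\beta)\mathbf 1\{Y_i^2>\sigma_i^2\tau_0\},\qquad\beta=\alpha(\tau_0)/G(\tau_0)\in[\tau_0,\tau_0+2].$$
Each term with $i\in\mathcal S$ is within $\beta$ of $Y_i^2$. The sum of the other terms is centered, and has $L^2$-norm $O(s)$ by (4) and (15). The variable $\|\varepsilon_{\mathcal S}\|_2^2$ also has $L^2$-norm $O(s)$. Thus $\tilde Q$ has the form (8) with $\|U\|_{L^2}\lesssim\phi$. With (9), this proves the upper bounds of [14, Theorems 1 and 3].

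**Their variance estimators.** From now on we work on $\Theta(s,d,\rho)$ with $s\le c_0d$, for a small absolute constant $c_0\le1/100$. Let $\hat G(t)$ be the fraction of the $Y_i^2$ exceeding $t$. Then $|\hat G(t)-G(t)|\le(s+\Delta(t))/d$.

Let $\check t$ be the smallest grid point with $\hat G(\check t)\le1/2$, and put $\lambda=(1\vee\log(s/\rho))/6$. With $G^{-1}(0)=\infty$, the estimators of [14] are
$$\hat\sigma_S^2=\frac{\check t}{G^{-1}(\hat G(\check t))},\qquad\hat\sigma_D^2=\Big(-\frac{2\check t}\lambda\log\Big|\hat\varphi\Big(\sqrt{\lambda/\check t}\Big)\Big|\Big)\wedge2\hat\sigma_S^2 .$$
Since $G(1/3)>0.56$, they lie in $[0,3\check t]$ and $[0,6\check t]$ respectively.

The event $\check t\le1/3$ forces $\Delta(1/3)\ge d/20$. Since $G(1)<0.32$, the event $\check t=t\ge2$ forces $\Delta(t/2)\ge d/20$. By (5), these events together contribute $O(\rho/d)$ to the mean absolute error of either estimator.

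At most three grid points $t\in(1/3,2)$ remain. On $\{\check t=t\}$, the value $v=\hat\sigma_S^2\in[0,6]$ solves $G(t/v)=\hat G(t)$. The map $v\mapsto G(t/v)$ is increasing, with derivative bounded below on $[1/2,6]$ uniformly in $t$. Hence $|\hat\sigma_S^2-1|\lesssim(s+\Delta(t))/d$ on this event. For small $c_0$ we obtain
$$\mathbf E|\hat\sigma_S^2-1|\lesssim(s+\rho)/d,\qquad\mathbf P(\check t=t,\ \hat\sigma_S^2<1/2)\lesssim\rho/d .\tag{16}$$

**Unknown $\sigma$, $s>\rho$.** The estimator of [14] is $\hat N(\hat\sigma_D^2)$. For a grid point $t\in(1/3,2)$, put
$$u=\sqrt{\lambda/t},\qquad V=e^{u^2/2}|\hat\varphi(u)-\mathbf E\hat\varphi(u)| .$$
On $\{\check t=t,\ \hat\sigma_S^2\ge1/2\}$ we have $|\hat\sigma_D^2-1|\lesssim s/(d\lambda)+V$. For $V\le1/4$, this follows from (11) and $\lambda\ge1/6$, since truncation at $2\hat\sigma_S^2\ge1$ cannot increase the error. For $V>1/4$, it follows from $\hat\sigma_D^2\le12$. By (10),
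$$\mathbf EV\le e^{3\lambda/2}\sqrt{2s\rho}/d\lesssim(s/d)(\rho/s)^{1/4}\lesssim s/(d\lambda).$$
With (16), this gives $\mathbf E|\hat\sigma_D^2-1|\lesssim\phi^*/d$. Now (3) proves [14, Theorem 8(i)].

**Unknown $\sigma$, $s\le\rho$.** Fix $\eta\in(0,1)$; constants may now depend on $\eta$. Let $q_-$ and $q_+$ be the quantiles of $Z^2$ of orders $\eta/20$ and $1-\eta/20$. Put $\tau_1=\tau_0q_+/q_-$, and let $\hat m$ be the lower median of the $Y_i^2$. The estimator of [14] is $|\tilde Q_\eta|^{1/2}$, where
$$\tilde Q_\eta=\sum_iY_i^2\mathbf 1\{Y_i^2>\hat u\}-d\hat\sigma_S^2\alpha(\tau_1),\qquad\hat u=\tau_1\big(\hat\sigma_S^2\vee(\hat m/q_+)\big).$$

If $\hat m\notin[q_-,q_+]$, then at least $0.49d$ of the $Z_i^2$ lie outside this interval. By Markov's inequality, this has probability at most $\eta/4$. By (16), $|\hat\sigma_S^2-1|\le\kappa$ with probability at least $1-\eta/4$, for some deterministic $\kappa\lesssim\rho/d$. Off these two exceptional events,
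$$u_-:=\tau_0\vee(1-\kappa)\tau_1\ \le\ \hat u\ \le\ (1+\kappa)\tau_1=:u_+\lesssim\tau_0 .$$
The terms with $i\in\mathcal S$ then sum to $\|Y_{\mathcal S}\|_2^2+O(s\tau_0)$. The sum of the others lies between $J(u_+)$ and $J(u_-)$, where $J(u)=\sum_{i\notin\mathcal S}Z_i^2\mathbf 1\{Z_i^2>u\}$.

On $[\tau_0,\infty)$, both $\alpha$ and $|\alpha'|$ are $O(e^{-\tau_0/8})=O(s/\rho)$. Therefore
$$|n\alpha(u_\pm)-d\hat\sigma_S^2\alpha(\tau_1)|\lesssim s+d\kappa\tau_1s/\rho\lesssim s\tau_0 .$$
The variables $|J(u_\pm)-n\alpha(u_\pm)|$ have mean $O(s)$ by (4) and (15). So do $\|\varepsilon_{\mathcal S}\|_2^2$ and, if $\theta\ne0$, $(\theta^\top\varepsilon)^2/\|\theta\|_2^2$. By Markov's inequality, all of them are $O(s)$ with probability at least $1-\eta/2$. Then (9) gives $(|\tilde Q_\eta|^{1/2}-\|\theta\|_2)^2\lesssim\phi^*$ with probability at least $1-\eta$. This is [14, Theorem 8(ii)].

In [14], the variance of the thresholded sum is bounded using [5, Lemma 5]. Here (4) replaces that lemma.

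## References

[1] M. A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. *Ann. Probab.* 22 (1994).

[2] Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. *Bernoulli* 8 (2002).

[3] T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39 (2011).

[4] A. Carpentier and N. Verzelen. Adaptive estimation of the sparsity in the Gaussian vector model. *Ann. Statist.* 47 (2019). arXiv:1703.00167.

[5] A. Carpentier, O. Collier, L. Comminges, A. B. Tsybakov and Y. Wang. Minimax rate of testing in sparse linear regression. *Autom. Remote Control* 80 (2019).

[6] O. Collier, L. Comminges and A. B. Tsybakov. Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* 45 (2017). arXiv:1502.00665.

[7] L. Comminges, O. Collier, M. Ndaoud and A. B. Tsybakov. Adaptive robust estimation in sparse vector model. *Ann. Statist.* 49 (2021). arXiv:1802.04230.

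[8] S. Delattre and E. Roquain. On empirical distribution function of high-dimensional Gaussian vector components with an application to multiple testing. *Bernoulli* 22 (2016). arXiv:1210.2489.

[9] J. Jin and T. T. Cai. Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. *J. Amer. Statist. Assoc.* 102 (2007).

[10] M. H. Kim and M. G. Akritas. Order thresholding. *Ann. Statist.* 38 (2010). arXiv:1010.4123.

[11] O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113 (1999).

[12] *Local latent recovery in infinite Gaussian mixtures: sharp near-polynomial rates.* Preprint, arXiv:2612.13478 (2026).

[13] H. Ma, L. Feng and Z. Wang. Adaptive L-statistics for high dimensional test problem. arXiv:2410.14308 (2024).

[14] Y. Wang, P. Yang and A. B. Tsybakov. Minimax estimation of functionals in sparse vector model with correlated observations. arXiv:2407.14778 (2024).

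[15] Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47 (2019).
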